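# Yukawa Unification and the Higgsino Mass in Moduli-dominant SUSY Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse top-bottom-tau Yukawa unification in orbifold models, for all modular weights allowed by target-space duality and all goldstino angles. From the one-loop renormalization group equations we prove a lower bound on the higgsino mass $\mu$ in terms of the squark masses. It holds for arbitrary $A$-terms and gaugino masses, and it can be saturated. The bound forbids a small $\mu$ unless the gauginos are heavy. Combined with the SUSY correction to the bottom mass, it excludes a range of the gluino-to-sbottom mass ratio. For moduli-independent Yukawa couplings we obtain the spectrum in closed form, with a bounded remainder. Among family-universal untwisted weights, exactly one assignment breaks the electroweak symmetry correctly in the limit of light gauginos. We give a point of this model with a 3 TeV gluino, a bottom mass correction between $-15\%$ and $-20\%$, and a long-lived vacuum.

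## 1 Introduction

The masses of the third family suggest that its three Yukawa couplings have a common value at a high scale. In the minimal supersymmetric standard model (MSSM) this requires $\tan\beta\simeq50$, and two difficulties follow. First, the two Higgs soft masses run almost in parallel, so electroweak breaking needs a mechanism to split them [1, 2, 3]. Second, the bottom mass receives a correction $\delta m_b$ enhanced by $\tan\beta$ [4, 1]. Its finite part should be negative and about 10–20% [5].

Khalil and Kobayashi [6], building on Ref. [7], addressed both problems in orbifolds where the moduli dominate supersymmetry (SUSY) breaking. They chose one set of modular weights and a one-parameter family of goldstino directions. A numerical scan gave three regions with electroweak breaking and $|\delta m_b|\le20\%$: a gluino of a few GeV, a small $\mu$, and light gauginos with heavy scalars.

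Later work has used split Higgs masses [8], non-universal gaugino masses [5, 9], mirage mediation or orbifold soft terms fitted to $SO(10)$ [10], and non-holomorphic terms [11]. The consequences for the superpartner scale were examined in Ref. [12]. These studies are mainly numerical and use selected boundary conditions. The renormalization group equations (RGEs) with three Yukawa couplings are known to have iterative solutions [13].

Several earlier ideas enter our analysis. Brignole, Ibáñez, Muñoz and Scheich [14] found the sum rules for the soft masses of three fields with a Yukawa coupling. They also remarked that heavy sfermions are possible if a negative Higgs soft mass is compensated by $\mu^2$. Rattazzi and Sarid [2] separated the soft masses into combinations that feel the Yukawa couplings and combinations that do not. Kawamura, Kobayashi and Kubo [15] evolved the sum rule numerically for unified gaugino masses, and obtained relations among the low-energy masses. Large negative Higgs soft masses are also the basis of Higgs-anomaly mediation [16].

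Here we replace the scan of one model by inequalities valid for the whole class. The main one is the bound (14) on $\mu$. It follows from a positivity property of the adjoint RGEs, and it does not require solving for the Yukawa couplings. To our knowledge this bound, the excluded range (25) and the classification of section 3.4 are new.

We use the approximations of Ref. [6]: one-loop RGEs, third-family Yukawa couplings only, and free $\mu$ and $B$. The tree-level potential is minimized at a single scale $M_S$. In mass relations we drop terms of order $M_Z^2$ and $m_A^2/\tan^2\beta$. Our statements are proved within this framework, and all numbers come from the displayed formulae.

Section 2 gives the boundary conditions. Section 3 treats electroweak breaking, and section 4 the bottom mass. Section 5 presents an explicit spectrum and bounds the decay of its vacuum. Section 6 contains our conclusions.

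## 2 Soft terms and target-space duality

Consider an orbifold with the MSSM matter content, a dilaton $S$ and three diagonal moduli $T_m$. The Higgs fields $H_1$ and $H_2$ couple to the down and up sectors. For vanishing vacuum energy, a field of modular weights $n_i^m$ has the soft mass [14]

$$m_i^2=m_{3/2}^2\Big(1+3\cos^2\theta\sum_m n_i^m\Theta_m^2\Big),\qquad \sum_m\Theta_m^2=1. \tag{1}$$

Moduli dominance means $\sin\theta=0$. The gaugino masses then come from string thresholds [6, 7]:

$$M_a=\frac{\sqrt3\,m_{3/2}}{{\rm Re}\,S}\sum_m\Big(\frac{b'^m_a}{k_a}-\delta^m_{GS}\Big)D(T_m)\Theta_m . \tag{2}$$

Here $b'^m_a=-C(G_a)+\sum_RT(R)(1+2n_R^m)$ and $k_a=(5/3,1,1)$. Up to exponentially small terms, $D(T)=T/48\pi-1/16\pi^2$. We use eq. (2) only in section 5. Elsewhere the $M_a$ are free.

A cubic superpotential coupling $h(T)$ of fields $i,j,k$ gives the physical Yukawa coupling

$$|\lambda|^2=\frac{|h(T)|^2}{S+S^*}\prod_m(T_m+T_m^*)^{w_m},\qquad w_m=-1-n_i^m-n_j^m-n_k^m. \tag{3}$$

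We make two assumptions.

**(a) Duality.** The third-family couplings are cubic, and they respect target-space duality in the usual way [17]. That is, $h$ is a modular form of weight $w_m$ in $T_m$ for a finite-index subgroup of $SL(2,\mathbb Z)$, regular at the cusps. There are no nonzero forms of negative weight, so $w_m\ge0$. If $h$ is a nonzero constant, then $w_m=0$.

**(b) Unification.** The equality $|\lambda_t|=|\lambda_b|=|\lambda_\tau|$ at the unification scale $M_X$ holds identically in the moduli. Since $\partial_m\bar\partial_m\ln|\lambda|^2=-w_m/(T_m+T_m^*)^2$, the three couplings then have the same weights.

Define

$$\Sigma_t=m_Q^2+m_U^2+m_{H_2}^2,\quad \Sigma_b=m_Q^2+m_D^2+m_{H_1}^2,\quad \Sigma_\tau=m_L^2+m_E^2+m_{H_1}^2 .$$

By eq. (1), these have a common value at $M_X$:

$$\Sigma_0=3m_{3/2}^2\Big(\sin^2\theta-\cos^2\theta\sum_mw_m\Theta_m^2\Big)\le3m_{3/2}^2\sin^2\theta . \tag{4}$$

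This is the sum rule of Ref. [14]. For moduli-independent couplings and $\sin\theta=0$, both $\Sigma_0$ and the $A$-terms vanish at $M_X$ [14].

The weights of Ref. [6] give $w=(1,0,-1)$ for the top and bottom couplings, and $w=(0,1,-1)$ for the tau coupling. They therefore cannot describe duality-invariant cubic couplings. Restoring duality reverses the sign of $\Sigma_0$ or makes it vanish, and we shall see that this changes the pattern of electroweak breaking.

## 3 Electroweak symmetry breaking

Let $t=\ln(M_X^2/\mu_R^2)$ run from $0$ to its value $t_S$ at $\mu_R=M_S$. A prime denotes $d/dt$, and parameters without an argument in final formulae are taken at $M_S$. Put $\tilde\alpha_a=g_a^2/16\pi^2$ and $Y_j=|\lambda_j|^2/16\pi^2$, with $j=t,b,\tau$.

The gauge couplings unify at $g_X$ and obey $\tilde\alpha_a'=-b_a\tilde\alpha_a^2$, with $b_a=(33/5,1,-3)$. Also $M_a\propto\tilde\alpha_a$. The other RGEs are [18]

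$$\begin{aligned}
Y_j'&=Y_j\Big(\sum_a\gamma_{ja}\tilde\alpha_a-\sum_kN_{jk}Y_k\Big),\\
A_j'&=-\sum_a\gamma_{ja}\tilde\alpha_aM_a-\sum_kN_{jk}Y_kA_k,\\
\Sigma_j'&=G_j'-\sum_kN_{jk}Y_k\big(\Sigma_k+|A_k|^2\big),
\end{aligned}\tag{5}$$

where

$$N=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad
\gamma=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix}.$$

The gaugino terms are explicit and nondecreasing in $t$:

$$G_j=2\sum_a\gamma_{ja}u_a,\qquad u_a(t)=\int_0^t\tilde\alpha_a|M_a|^2dt=\frac{|M_a(0)|^2-|M_a(t)|^2}{2b_a}. \tag{6}$$

At large $\tan\beta$ the minimization conditions read

$$|\mu|^2=-m_{H_2}^2,\qquad m_A^2=m_{H_1}^2-m_{H_2}^2>0 . \tag{7}$$

### 3.1 The Yukawa couplings

Write $\Gamma=\sum_a\gamma_{ta}\tilde\alpha_a$ and $\bar\gamma_a=(9/5,3,16/3)$, and define

$$e(t)=\exp\Big(-\int_t^{t_S}\Gamma\Big),\qquad J=\int_0^{t_S}e\,dt,\qquad \ell=\int_0^{t_S}\sum_a\bar\gamma_a\tilde\alpha_a\,dt .$$

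These depend only on the gauge couplings. We require

$$7Y_t(t_S)J\le\tfrac34,\qquad e(0)\le\tfrac14,\qquad \ell\le\tfrac52,\qquad |\lambda_t(M_S)|<2g_X . \tag{8}$$

The observed couplings satisfy these conditions. As reference values, suitable for $M_S\simeq15$–$20$ TeV, we take $\alpha_X^{-1}=27$ and $t_S=4.4\times4\pi$. Then

$$\alpha_a^{-1}(M_S)=(56.04,\,31.4,\,13.8),\qquad \omega_a\equiv\frac{\alpha_a(M_S)}{\alpha_X}=(0.4818,\,0.8599,\,1.9565), \tag{9}$$

and $\ell=1.845$. At five equally spaced values of $t$ one has $e=0.1752,\ 0.2569,\ 0.3859,\ 0.6027,\ 1$. The function $\Gamma$ increases, because $\Gamma'=16\tilde\alpha_3^2-3\tilde\alpha_2^2-\frac{143}{25}\tilde\alpha_1^2>0$. Hence $e$ is convex, and the trapezoidal rule gives $J<25.35$. So (8) holds for $|\lambda_t(M_S)|\le0.816$. The top mass corresponds to about $0.77$.

We now show that (8) implies

$$Y_\tau\le Y_b\le Y_t\le3Y_b,\qquad Y_t(t)\le Y_t(t_S),\qquad F\equiv\int_0^{t_S}Y_t\,dt<\tfrac15 . \tag{10}$$

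The derivative

$$(\ln Y_t/Y_b)'=\tfrac25\tilde\alpha_1+Y_\tau-5(Y_t-Y_b)$$

is positive whenever $Y_t=Y_b$, so $Y_b\le Y_t$. It follows that $(e/Y_t)'=(6+Y_b/Y_t)e\le7e$, and therefore

$$Y_t(t)\le\frac{Y_t(t_S)\,e(t)}{1-7Y_t(t_S)\int_t^{t_S}e}. \tag{11}$$

Integrating gives $F\le\frac17\ln4<\frac15$.

The function $e(t)+7Y_t(t_S)\int_t^{t_S}e$ has derivative $e\,[\Gamma-7Y_t(t_S)]$, with $\Gamma$ increasing. Its maximum is thus at an endpoint, where by (8) it is at most 1. Then (11) gives $Y_t(t)\le Y_t(t_S)$.

Whenever $Y_b=Y_\tau$ we have $(\ln Y_b/Y_\tau)'=\frac{16}3\tilde\alpha_3-\frac43\tilde\alpha_1-Y_t>0$, by the last condition in (8). Hence $Y_\tau\le Y_b$. Finally, $\ln(Y_t/Y_b)\le\frac29\ell+F<\ln3$.

### 3.2 A lower bound on $\mu$

The difficulty in using eq. (5) is that a large $A$-term lowers one $\Sigma_j$, and this in turn raises its neighbours. We look for a combination in which every $A$-term acts with the same sign.

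Let the row vector $c(t)$ solve

$$c_j'=Y_jd_j,\qquad d\equiv cN,\qquad c(t_S)=(1,24,0).$$

The terms linear in $\Sigma$ then cancel:

$$(c\cdot\Sigma)'=c\cdot G'-\sum_jd_jY_j|A_j|^2 . \tag{12}$$

We claim that all three $d_j$ are positive on $[0,t_S]$. Use the backward variable $s=t_S-t$, denoted by a dot:

$$\begin{aligned}
\dot d_t&=-6Y_td_t-Y_bd_b,\\
\dot d_b&=-Y_td_t-6Y_bd_b-3Y_\tau d_\tau,\\
\dot d_\tau&=-Y_bd_b-4Y_\tau d_\tau .
\end{aligned}$$

At $s=0$ we have $d=(30,145,24)$. Put $F_j(s)=\int_0^sY_j\,ds$. By (10), $F_\tau\le F_b\le F_t<1/5$, and $F_t-F_b$ is nondecreasing.

Consider an interval starting at $s=0$ on which all $d_j$ are positive. There they all decrease, and $d_b\le145e^{-6F_b}$. The first and third equations then give

$$\begin{aligned}
d_te^{6F_t}&\ge30-145\,F_b\,e^{6(F_t-F_b)}\ge30-\tfrac{145}6e^{1/5}>0.48,\\
d_\tau e^{4F_\tau}&\ge24-145\int_0^sY_be^{-2F_b}ds\ge24-\tfrac{145}2\big(1-e^{-2/5}\big)>0.09 .
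\end{aligned}$$

In the first line we used that $xe^{6(1/5-x)}$ is largest at $x=1/6$. The second equation gives $\dot d_b\ge-Y_t(102+6d_b)$, so

$$d_b\ge162\,e^{-6/5}-17>31 .$$

No component can reach zero, and the claim follows.

Positivity has three consequences. First, the $A$-terms in (12) can only lower $c\cdot\Sigma$. Second, each $c_j$ increases with $t$, so $c(t)\cdot G'\le c(t_S)\cdot G'$. Third, $N(9,7,10)^T=61\,(1,1,1)^T$ implies

$$\sigma\equiv\frac{c_t+c_b+c_\tau}{25}\Big|_{t=0}=\frac{9d_t+7d_b+10d_\tau}{25\cdot61}\Big|_{t=0}\in(0,1].$$

Integrating (12) now yields

$$\frac{\Sigma_t+24\Sigma_b}{25}\le G+\sigma\Sigma_0,\qquad G\equiv\frac{G_t+24G_b}{25}. \tag{13}$$

By eq. (7), $\Sigma_t=m_Q^2+m_U^2-|\mu|^2$ and $\Sigma_b=m_Q^2+m_D^2+m_A^2-|\mu|^2$. Inserting these and eq. (4), we obtain our main result:

$$\boxed{\ |\mu|^2\ \ge\ m_Q^2+\tfrac{24}{25}\big(m_D^2+m_A^2\big)+\tfrac1{25}m_U^2-G-3m_{3/2}^2\sin^2\theta\ } \tag{14}$$

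For the reference values (9),

$$G\le1.314|M_3|^2+1.058|M_2|^2+0.242|M_1|^2 . \tag{15}$$

The bound (14) holds for all weights obeying (a) and (b), all goldstino angles, and arbitrary complex $A_j$ and $M_a$. Additional $D$-terms of any $U(1)$ respected by the Yukawa couplings do not affect it, since they cancel in the $\Sigma_j$. It becomes an equality when $\sin\theta$, $w_m$ and $M_a$ all vanish.

Thus in moduli-dominant breaking a small $\mu$ is possible only if $G$ is as large as the squark masses squared. No choice of weights, angles or $A$-terms avoids this conclusion.

### 3.3 Moduli-independent Yukawa couplings

Now take $\sin\theta=0$ and $w_m=0$, so that $\Sigma_j(0)=A_j(0)=0$. In this case the whole spectrum can be controlled from both sides.

Let $q_i$ be the hypercharge, and let $\mathcal S=\sum q_im_i^2$ be summed over all scalar components. This trace runs in proportion to $\alpha_1$. Define

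$$\xi=\epsilon\,\mathcal S(0),\qquad\epsilon=\frac{1-\omega_1}{11},\qquad\hat m_i^2=m_i^2(0)-q_i\xi .$$

Integrating the RGEs of the individual masses [18] gives

$$\begin{aligned}
m_Q^2&=\hat m_Q^2+G_Q-Z_t-Z_b, & m_L^2&=\hat m_L^2+G_L-Z_\tau,\\
m_U^2&=\hat m_U^2+G_U-2Z_t, & m_E^2&=\hat m_E^2+G_E-2Z_\tau,\\
m_D^2&=\hat m_D^2+G_D-2Z_b, & |\mu|^2&=\hat m_Q^2+\hat m_U^2-G_L+3Z_t,\\
m_A^2&=\hat m_U^2-\hat m_D^2+3Z_t-3Z_b-Z_\tau . &&
\end{aligned}\tag{16}$$

Here $Z_j(t)=\int_0^tY_j(\Sigma_j+|A_j|^2)\,dt$ and $G_i=4\sum_aC_a(i)u_a$. The Casimirs are $C_3=4/3$ for triplets, $C_2=3/4$ for doublets, and $C_1=3q_i^2/5$. Only the $Z_j$ are not explicit, and we now bound them.

Introduce

$$\bar A(t)=\int_0^t\sum_a\bar\gamma_a\tilde\alpha_a|M_a|\,dt,\qquad\bar G(t)=2\sum_a\bar\gamma_au_a(t),$$

and let $\bar A_\tau$ be $\bar A$ without its gluino term. The Cauchy–Schwarz inequality gives $\bar A^2\le\ell\bar G/2$. We first show that

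$$|A_t|,\,|A_b|\le\bar A,\qquad|A_\tau|\le\bar A_\tau+\tfrac35\bar A\le\tfrac85\bar A . \tag{17}$$

Fix $\delta>0$. As long as $|A_t|,|A_b|\le\bar A+\delta$, the tau equation gives $|A_\tau|\le\bar A_\tau+3F(\bar A+\delta)$. Suppose that $|A_t|$ or $|A_b|$ reaches $\bar A+\delta$ for the first time. The Yukawa terms in its derivative are then at most

$$(Y_b-6Y_t)(\bar A+\delta)\qquad\text{or}\qquad\big(Y_t+\tfrac85Y_\tau-6Y_b\big)(\bar A+\delta),$$

respectively. Both are negative by (10). The derivative is therefore smaller than $\bar A'$, which is impossible at a first contact. Letting $\delta\to0$ proves (17).

Since $\Sigma=G-NZ$ componentwise, we have

$$Z_j'=Y_j\big[G_j+|A_j|^2-(NZ)_j\big].$$

Let $z=\max(|Z_t|,|Z_b|,|Z_\tau|/2)$. For the component that attains the maximum, the $NZ$ term contributes at most $-5Y_tz$, $-3Y_bz$ or $-\frac52Y_\tau z$, respectively. By (17) and $\ell\le5/2$, each of the sources

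$$G_t+|A_t|^2,\qquad G_b+|A_b|^2,\qquad\tfrac12\big(G_\tau+|A_\tau|^2\big)$$

is at most $(1+\ell/2)\bar G$. Hence $z(t)\le(1+\ell/2)\int_0^tY_t\bar G\,dt$.

In particular $|Z_b|\le\frac9{20}\bar G\le\frac{13}{27}\bar G\le G_t$. This gives $Z_t'\ge-6Y_tZ_t$, so $Z_t\ge0$.

The average of $u_a(t)$ over $[0,t_S]$ equals $u_a(t_S)/(1+\omega_a)$. Using $Y_t(t)\le Y_t(t_S)$, we arrive at

$$0\le Z_t\le R,\qquad|Z_b|\le R,\qquad|Z_\tau|\le2R, \tag{18}$$

where

$$R=\Big(1+\frac\ell2\Big)Y_t(t_S)\,t_S\sum_a\frac{2\bar\gamma_au_a}{1+\omega_a}.$$

All remainders in (16) are therefore of second order in the gaugino masses. In the limit $M_a/m_{3/2}\to0$, the conditions (7) hold with positive sfermion masses squared **if and only if**

$$\hat m_Q^2,\ \hat m_D^2,\ \hat m_L^2,\ \hat m_E^2>0,\qquad\hat m_U^2>\hat m_D^2 . \tag{19}$$

In that limit $|\mu|^2=m_Q^2+m_U^2$ and $m_A^2=m_U^2-m_D^2$. For any set of weights, (19) is a system of linear inequalities in the $\Theta_m^2$.

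### 3.4 Untwisted fields

An untwisted field in plane $m$ has $n^m=-1$, with its other weights zero. Its mass squared at $M_X$ is $p_m=m_{3/2}^2(1-3\Theta_m^2)$. Suppose that all fields are untwisted, with the same weights for the three families.

Then $\sum_mw_m=0$, so (a) forces $w_m=0$. The three fields of each Yukawa coupling thus lie in different planes. Label the planes so that $(Q,U,H_2)$ lie in $(1,2,3)$. There remain two choices for $(D,H_1)$ and, for each, two orderings of $(L,E)$. We test these four assignments against (19).

**$(D,H_1)$ in $(3,2)$, with either ordering of the leptons.** Here $|\mu|^2+\hat m_D^2=\xi/6$, so (19) requires $\xi>6|\mu|^2>0$. The sum rules give $\hat m_Q^2+\hat m_D^2=\hat m_L^2+\hat m_E^2<|\mu|^2$. Hence

$$\omega_1\mathcal S(0)=-m_A^2+3\big(\hat m_Q^2-2\hat m_U^2+\hat m_D^2-\hat m_L^2+\hat m_E^2\big)<6|\mu|^2<\frac{1-\omega_1}{11}\,\mathcal S(0).$$

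This needs $\omega_1<1/12$, whereas $\omega_1\simeq0.48$. Both assignments fail.

**$(D,H_1)$ in $(2,3)$ and $(L,E)$ in $(1,2)$.** Here $\mathcal S(0)=0$ and $\hat m_U^2=\hat m_D^2$. So $m_A^2$ vanishes in the limit, and only gaugino loops can generate it.

**The remaining assignment** is

$$n_Q=n_E=(-1,0,0),\qquad n_U=n_D=n_L=(0,-1,0),\qquad n_{H_1}=n_{H_2}=(0,0,-1). \tag{20}$$

Now $\mathcal S(0)=6(p_1-p_2)$ and $\hat m_U^2-\hat m_D^2=\xi=6\epsilon(p_1-p_2)$. The conditions $\xi>0$ and $\hat m_D^2>0$ read

$$\frac{2\epsilon}{1+2\epsilon}\,\big(1-3\Theta_1^2\big)<1-3\Theta_2^2<1-3\Theta_1^2 . \tag{21}$$

They imply $p_1>p_2>0$. Since $6\epsilon<1$, the other inequalities in (19) then follow.

So (20) is the only assignment that satisfies (19), up to relabelling the planes, and (21) is its exact domain. The prefactor in (21) is $0.086$. The two Higgs soft masses are equal and negative at $M_X$, and the hypercharge trace splits them during the running. Such negative soft masses were left out of the scan in Ref. [6].

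## 4 SUSY corrections to $m_b$

We keep the gluino and chargino loops, as in Ref. [6], in their standard form [4, 1]:

$$\delta m_b=\mu\tan\beta\Big[\frac{2\alpha_3}{3\pi}M_3\,I(m_Q^2,m_D^2,M_3^2)+Y_tA_t\,I(m_Q^2,m_U^2,\mu^2)\Big], \tag{22}$$

$$I(x,y,z)=\int_0^\infty\frac{k\,dk}{(k+x)(k+y)(k+z)} .$$

The parameters are real in this section. The terms omitted from (22) are discussed in Ref. [19].

Take $\sin\theta=0$, and define

$$\tilde m^2=\frac{m_Q^2+m_D^2}2,\qquad r=\frac{|M_3|}{\tilde m},\qquad K_b=\frac{2\alpha_3\tan\beta}{3\pi},\qquad f(x)=I(1,1,x)=\frac{1-x+x\ln x}{(1-x)^2}.$$

If $G\le CM_3^2$, the bound (14) gives

$$|\mu|\ge\rho\,\tilde m,\qquad\rho^2=1.92-Cr^2 . \tag{23}$$

Suppose that $m_U\ge m_D$, that $\rho\ge r$, and that

$$\frac{3\lambda_t^2}{8g_3^2}\,\Big|\frac{A_t}{M_3}\Big|\le\eta\le1 .$$

Replacing $m_U$ by $m_D$ can only increase the chargino loop. Hence

$$|\delta m_b|\ge K_b|\mu M_3|\int_0^\infty\frac{k\,dk}{(k+m_Q^2)(k+m_D^2)}\Big[\frac1{k+M_3^2}-\frac\eta{k+\mu^2}\Big].$$

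The bracket is nonnegative and increases with $|\mu|$. We may therefore use $(k+m_Q^2)(k+m_D^2)\le(k+\tilde m^2)^2$, and then (23). The result is

$$|\delta m_b|\ge r\,\Psi(r),\qquad\Psi(r)=K_b\,\rho\,\big[f(r^2)-\eta f(\rho^2)\big]. \tag{24}$$

With $\eta=0$, eq. (24) bounds the gluino loop alone, without any condition on $m_U$ or $A_t$.

To evaluate it, take the reference values (9) and $\tan\beta=50$, so that $K_b>0.768$. Assume $|M_2|\le0.6|M_3|$ and $|M_1|\le0.4|M_3|$ at $M_S$, which includes unified gaugino masses. By (15) we may use $C=1.74$.

For moduli-independent couplings, eq. (17) gives

$$|A_t|\le\bar A\le0.870|M_3|+0.489|M_2|+0.294|M_1|\le1.29|M_3| .$$

So $\eta=0.36$ is allowed for every $\lambda_t\le0.816$.

The function $\Psi$ decreases with $r$. On an interval $[r_1,r_2]$ we thus have $|\delta m_b|\ge r_1\Psi(r_2)$. Rounding down, we find:

| $r_1$ | 0.30 | 0.33 | 0.40 | 0.50 | 0.60 | 0.70 |
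|---|---|---|---|---|---|---|
| $r_2$ | 0.33 | 0.40 | 0.50 | 0.60 | 0.70 | 0.75 |
| $\Psi(r_2)$ | 0.677 | 0.614 | 0.524 | 0.436 | 0.349 | 0.306 |
| $r_1\Psi(r_2)$ | 0.203 | 0.202 | 0.209 | 0.218 | 0.209 | 0.214 |

Under the stated conditions, therefore,

$$|\delta m_b|>20\%\qquad\text{for}\qquad0.30\le|M_3|/\tilde m\le0.75 . \tag{25}$$

This holds for every assignment with moduli-independent couplings and $m_U\ge m_D$. For other weights it holds whenever $m_U\ge m_D$ and $|A_t|\le1.29|M_3|$. A larger $A_t$ could cancel part of the gluino loop.

The criterion of Ref. [6] thus leaves two separate regimes:

- For $r>0.75$ the gluino is comparable to the sbottoms or heavier. Our bounds do not exclude this regime.
- For $r<0.30$, eq. (23) gives $|\mu|>1.32\,\tilde m>4.4|M_3|$. A gluino mass parameter above 2 TeV then requires $\tilde m>6.6$ TeV and $|\mu|>8.8$ TeV.

Both $\delta m_b$ and the conditions (19) depend only on mass ratios, apart from the running of the couplings. The superpartner and charged Higgs contributions to $b\to s\gamma$ decouple as $m_{3/2}$ grows. That decay therefore constrains only the overall scale.

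## 5 SUSY spectrum

### 5.1 An explicit point

We now show that the second regime is populated. For the weights (20), the anomaly coefficients are

$$b'^m_3=(-3,-3,3),\qquad b'^m_2=(-4,2,3),\qquad b'^m_1=(4,-2,9).$$

As in Ref. [6], take ${\rm Re}\,S=2$, $\delta^m_{GS}=-5$ and $T_m=T$. Choose

$$\Theta_m=\big(0,\tfrac13,\tfrac{2\sqrt2}3\big),\qquad D(T)=0.011,\qquad\lambda_t(M_S)=0.77,\qquad\tan\beta=50 .$$

This corresponds to $T\simeq2.6$. The small $\mu$ region of Ref. [6] needed $T\sim100$.

In units of $m_{3/2}$ we have $p_m=(1,\frac23,-\frac53)$ and $\xi=0.0942$. Eqs. (2), (6) and (18) give

$$M_a(M_S)=(0.0508,\,0.0809,\,0.1530),\qquad u_a=(0.647,\,1.153,\,2.882)\times10^{-3},$$

$$\bar A<0.188,\qquad\bar A_\tau<0.055,\qquad R<0.0063 .$$

Eqs. (16) and (18) then enclose the spectrum:

| | mass$^2/m_{3/2}^2$ | mass in TeV for $m_{3/2}=20$ TeV |
|---|---|---|
| $m_Q$ | 0.990 – 1.010 | 19.8 – 20.1 |
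| $m_U$ | 0.732 – 0.746 | 17.1 – 17.3 |
| $m_D$ | 0.638 – 0.664 | 15.9 – 16.3 |
| $m_L$ | 0.705 – 0.731 | 16.7 – 17.1 |
| $m_E$ | 0.882 – 0.933 | 18.7 – 19.4 |
| $\lvert\mu\rvert$ | 1.709 – 1.729 | 26.1 – 26.3 |
| $m_A$ | 0.062 – 0.145 | 4.9 – 7.7 |

The running bino, wino and gluino masses are 1.0, 1.6 and 3.1 TeV. The gluino and the heavy Higgs bosons lie above their LHC limits, which are around 2 TeV [20].

Since $I$ decreases in each argument, the table gives

$$1.116<m_{3/2}^2\,I(m_Q^2,m_D^2,M_3^2)<1.149,\qquad m_{3/2}^2\,I(m_Q^2,m_U^2,\mu^2)<0.452 .$$

The gluino term in (22) then has magnitude between $0.171$ and $0.178$. The chargino term is at most $0.021$. For $\mu M_3<0$ we obtain

$$-20\%<\delta m_b<-15\% . \tag{26}$$

This has the sign and size that unification requires [5]. The wino loop, which (22) omits, would reduce the magnitude by about $0.015$. The value can be adjusted continuously through $T$.

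### 5.2 Vacuum stability

A large $\mu$ affects the stability of the vacuum. Along Komatsu's direction, the potential at large $H_2$ behaves as $(m_{H_2}^2+m_L^2)|H_2|^2$ [21]. For the models of section 3.3,

$$m_{H_2}^2+m_L^2=\Sigma_\tau-m_E^2-m_A^2\le G_\tau+11R-m_E^2-m_A^2 .$$

With sufficiently light gauginos this is always negative, so the electroweak vacuum is metastable. We check its lifetime at the above point by bounding the potential from below with a quartic, following the method of Refs. [22]. We use the tree-level potential with parameters at $M_S$.

Let $|H|^2=|H_1|^2+|H_2|^2$, and let $P=(\lambda_tQU,\ \lambda_bQD+\lambda_\tau LE)$. We estimate the terms of the potential as follows.

- The two Higgs $F$-terms are together at least $|\mu|^2|H|^2-2|\mu||H||P|+|P|^2$.
- Completing the square in $F_U$ absorbs the $A_t$ term and lowers $m_U^2$ by $|A_t|^2$. The same holds for $D$ and $E$. We drop the $F$-terms of $Q$ and $L$.
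- For each $D$-term we use $D^2/2\ge\langle D\rangle D-\langle D\rangle^2/2$. This lowers sfermion masses squared by less than $M_Z^2$. The resulting quadratic form in the Higgs fields has eigenvalues $0$, $m_A^2$ and $m_A^2+M_W^2$, so it is nonnegative. The constant term is the vacuum energy $V_0$.

Denote the lowered sfermion masses by $\bar m_i$, and put

$$\bar m^2=\min(\bar m_Q\bar m_U,\ \bar m_Q\bar m_D,\ \bar m_L\bar m_E),\qquad p=|P|/\lambda_t .$$

By (10), $p\le|Q|\sqrt{|U|^2+|D|^2}+|L||E|$. The sfermion mass terms are therefore at least $2\bar m^2p$, and the sum of the squared sfermion fields is at least $2p$.

Let $h=\max(|H|-v,0)$ with $v=174$ GeV. Let $\phi^2$ be $h^2$ plus the squared sfermion fields, so that $\phi^2\ge h^2+2p$. Finally put

$$\nu=\bar m^2-\lambda_t|\mu|v,\qquad\kappa=\frac{|\mu|^2}{2\nu}.$$

For $\nu>0$ we obtain

$$\begin{aligned}
V-V_0&\ge\lambda_t^2p^2-p\,\big(2\lambda_t|\mu|h-2\nu\big)\\
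&\ge-\lambda_t^2\,p\,(\kappa h^2-p)\\
&\ge-\Lambda\phi^4,\qquad\Lambda=\frac{\lambda_t^2\kappa^2}{4(1+2\kappa)} .
\end{aligned}$$

The second step is $(\lambda_t|\mu|h-2\nu)^2\ge0$. The third is $4xy\le(x+y)^2$, applied to $x=(1+2\kappa)p$ and $y=\kappa h^2-p$.

Let $\mathcal K$ be the kinetic part of the action of a bounce, so that $\mathcal K\ge\int|\nabla\phi|^2$. Stationarity under dilations gives $S_E=\mathcal K/2=-\int(V-V_0)$. The sharp Sobolev inequality in four dimensions is $\int\phi^4\le\frac3{32\pi^2}\big(\int|\nabla\phi|^2\big)^2$ [23]. Hence $\mathcal K/2\le3\Lambda\mathcal K^2/32\pi^2$, and

$$S_E\ge\frac{8\pi^2}{3\Lambda}=\frac{32\pi^2(1+2\kappa)}{3\lambda_t^2\kappa^2}. \tag{27}$$

At our point, eq. (17) gives $|A_j|<0.188\,m_{3/2}$ for all three couplings. Then $\bar m^2>0.772\,m_{3/2}^2$, and for $m_{3/2}=20$ TeV we find $\kappa<1.133$. So $S_E>450$.

With a decay rate per volume of order $m_{3/2}^4e^{-S_E}$, survival to the present requires $S_E\gtrsim4\ln(m_{3/2}/H_0)\simeq425$, where $H_0$ is the Hubble rate. The vacuum passes this test.

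## 6 Conclusions

We have treated Yukawa unification with dilaton and moduli SUSY breaking analytically, for all duality-invariant cubic couplings. The higgsino mass obeys the bound (14) for any modular weights, goldstino angles, $A$-terms and gaugino masses. With light gauginos, the Higgs soft masses must be large and negative, and $|\mu|$ must exceed the mean sbottom mass.

Under the conditions of section 4, the bottom mass correction excludes $0.30\le|M_3|/\tilde m\le0.75$. For moduli-independent couplings the spectrum is given by (16) and (18), and (19) is necessary and sufficient for electroweak breaking in the limit of light gauginos. Among family-universal untwisted weights this selects the model (20). It has the required $\delta m_b$ at $T\simeq2.6$, with a metastable but long-lived vacuum.

Several questions remain open. We have not built an orbifold with the weights (20). Like Ref. [6], we took the unified Yukawa coupling as an input. At our point eq. (11) limits it to $0.56$, while $g_X=0.68$, so an untwisted coupling would need a reduction such as that of Ref. [24]. The $\mu$-term cannot come solely from the standard orbifold Kähler term, which gives $|\tan\beta|=1$ at the string scale [14].

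Two-loop running, loop corrections to the potential, dilaton-moduli mixing and anomaly mediation would shift the numbers of section 5, including the margin in $S_E$. We have also not computed the light Higgs mass or the bino relic density. The Higgs mass is the natural quantity with which to fix the remaining scale $m_{3/2}$.

## References

[1] M. Carena, M. Olechowski, S. Pokorski and C. E. M. Wagner, hep-ph/9402253.

[2] R. Rattazzi and U. Sarid, hep-ph/9505428.

[3] M. Olechowski and S. Pokorski, Phys. Lett. B344 (1995) 201; D. Matalliotakis and H. P. Nilles, Nucl. Phys. B435 (1995) 115.

[4] L. J. Hall, R. Rattazzi and U. Sarid, hep-ph/9306309.

[5] M. Badziak, M. Olechowski and S. Pokorski, arXiv:1107.2764.

[6] S. Khalil and T. Kobayashi, hep-ph/9706479.

[7] Y. Kawamura, S. Khalil and T. Kobayashi, hep-ph/9703239.

[8] T. Blažek, R. Dermíšek and S. Raby, hep-ph/0201081.

[9] I. Gogoladze, Q. Shafi and C. S. Ün, arXiv:1112.2206.

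[10] A. Anandakrishnan and S. Raby, arXiv:1303.5125; Z. Poh and S. Raby, arXiv:1505.00264.

[11] A. Çiçi, B. Niş and C. S. Ün, arXiv:2603.25825 and arXiv:2605.01980.

[12] G. Elor, L. J. Hall, D. Pinner and J. T. Ruderman, arXiv:1206.5301.

[13] G. Auberson and G. Moultaka, hep-ph/9907204; D. Kazakov and G. Moultaka, hep-ph/9912271.

[14] A. Brignole, L. E. Ibáñez, C. Muñoz and C. Scheich, hep-ph/9508258.

[15] Y. Kawamura, T. Kobayashi and J. Kubo, hep-ph/9703320 and hep-ph/9710453.

[16] W. Yin and N. Yokozaki, arXiv:1607.05705; T. T. Yanagida, W. Yin and N. Yokozaki, arXiv:1608.06618.

[17] S. Ferrara, D. Lüst, A. Shapere and S. Theisen, Phys. Lett. B225 (1989) 363; J. Lauer, J. Mas and H. P. Nilles, Phys. Lett. B226 (1989) 251.

[18] S. P. Martin and M. T. Vaughn, hep-ph/9311340.

[19] A. Anandakrishnan, B. C. Bryant and S. Raby, arXiv:1411.7035.

[20] ATLAS Collaboration, arXiv:2010.14293 and arXiv:2002.12223.

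[21] H. Komatsu, Phys. Lett. B215 (1988) 323; J. A. Casas, A. Lleyda and C. Muñoz, hep-ph/9507294.

[22] A. Aravind, D. Lorshbough and S. Paban, arXiv:1401.1230; R. Sato and M. Takimoto, arXiv:1707.01099.

[23] G. Talenti, Ann. Mat. Pura Appl. 110 (1976) 353.

[24] P. Hosteins, R. Kappl, M. Ratz and K. Schmidt-Hoberg, arXiv:0905.3323.
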